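\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hypo}{Hypothesis}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\rp}{r_{\perp}}
\newcommand{\rt}{r_{\parallel}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\title{Relaxation of a Collisionless Gas With Cercignani-Lampis Boundary Condition, Uniformly in the Accommodation Coefficients}
\author{Claude}
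\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the relaxation of a collisionless gas in a $C^2$ domain of $\RR^d$ depends on the two accommodation coefficients of the Cercignani-Lampis boundary condition. Let $a$ be the smaller of the normal and tangential energy accommodations. If the two are comparable, solutions of equal mass merge in $L^1$ at the rate $e^{-cat}+(1+\sqrt a\,t)^{-d-1}$, with constants independent of $a$, for any wall temperature. The time scale $1/a$ and the amplitude of the tail are optimal in every domain. For an isothermal wall the bound holds on the whole range of coefficients, up to a logarithm in the amplitude. With neither assumption the uniform bound is false: the worst-case relaxation time is exponential in $1/a$, already for almost spherical and almost isothermal vessels.
\end{abstract}

\tableofcontents

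\section{Introduction}

\subsection{Model and boundary condition}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded connected open set of class $C^2$, with outward unit normal $n_x$. Put $G=\Omega\times\RR^d$ and $\Sigma^x_\pm=\{v:\pm v\cdot n_x>0\}$. We study the problem
\begin{equation}\label{eq:pb}
\left\{\begin{array}{ll}
\partial_tf+v\cdot\nabla_xf=0, & (x,v)\in G,\\[1mm]
\displaystyle f(t,x,v)=\int_{\Sigma_+^x}f(t,x,u)\,R(u\to v;x)\,|u\cdot n_x|\,\d u,\quad & x\in\pO,\ v\in\Sigma_-^x,
\end{array}\right.
\end{equation}
where $R$ is the kernel of Cercignani and Lampis \cite{CL}:
\begin{align*}
R(u\to v;x)={}&\frac1{\theta(x)\rp}\exp\Big(-\frac{|v_\perp|^2+(1-\rp)|u_\perp|^2}{2\theta(x)\rp}\Big)I_0\Big(\frac{\sqrt{1-\rp}\,|u_\perp||v_\perp|}{\theta(x)\rp}\Big)\\
&\times\big(2\pi\theta(x)\rt(2-\rt)\big)^{-\frac{d-1}2}\exp\Big(-\frac{|v_\parallel-(1-\rt)u_\parallel|^2}{2\theta(x)\rt(2-\rt)}\Big).
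\end{align*}
The subscripts denote normal and tangential components, $I_0$ is the modified Bessel function, $\theta$ is the wall temperature, and $\rp\in(0,1]$, $\rt\in(0,2)$ are the accommodation coefficients. We write $(S_t)_{t\ge0}$ for the associated semigroup on $L^1(G)$, $\langle f\rangle=\int_Gf$ for the mass, and $\sigma(x,v)=\inf\{t>0:x+tv\in\pO\}$ for the time to the next collision.

\subsection{Physical motivations}

On average, one collision removes a fraction $\rp$ of the excess normal energy of a particle and a fraction $\rt(2-\rt)$ of its excess tangential energy. We set
\[
a=\min\{\rp,\rt(2-\rt)\},\qquad \bar a=\max\{\rp,\rt(2-\rt)\}.
\]
The interest of the model is that it connects the diffuse reflection ($a=1$) to the specular and bounce-back reflections ($\bar a\to0$), for which there is no relaxation. Small coefficients do occur: see \cite{B23} for a discussion of the value $\rp=0.15$ for helium. One would therefore like to know how long relaxation takes as a function of $(\rp,\rt)$. The natural guess is a time of order at most $1/a$.

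\subsection{Convergence rate towards the steady state}

For diffuse and Maxwell walls, polynomial rates were obtained in symmetric domains by Aoki and Golse \cite{AG} and by Kuo, Liu and Tsai \cite{KLT}. General domains were treated by Bernou and Fournier \cite{BF}, Bernou \cite{B20}, and Lods and Mokhtar-Kharroubi \cite{LMK}. Kuo \cite{Kuo} followed the dependence on the Maxwell accommodation coefficient in symmetric domains.

The closest result to ours is due to Bernou \cite[Theorem 1]{B22}. For $d\in\{2,3\}$, continuous $\theta$, fixed coefficients, $\e\in(0,\frac12)$ and $\langle f\rangle=\langle g\rangle$, it states that
\begin{equation}\label{eq:Bernou}
\|S_t(f-g)\|_{L^1}\le\frac{C}{(1+t)^{d+1-\e}}\big\|(1+\sigma+\sqrt{|v|})^{d+1-\e}(f-g)\big\|_{L^1}.
\end{equation}
The proof uses the subgeometric Harris theorem of Ca\~nizo and Mischler \cite{CM}, and was extended to degenerate linear Boltzmann equations in \cite{B23}. Both \cite{B22} and \cite{B23} point out that their constants blow up in the specular and bounce-back limits. Their minorization also rests on pointwise lower bounds for $R$ at velocities of order one, which are exponentially small in $1/a$.

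A Maxwell wall erases the memory of the particle from time to time. A Cercignani-Lampis wall with small coefficients never does, and \eqref{eq:pb} is then a small random perturbation of an arbitrary billiard. Ergodicity of perturbed convex billiards was studied in \cite{MRSTV}. Estimates that are uniform in the noise were proved for hypoelliptic stochastic differential equations by Bedrossian and Liss \cite{BL} and by Elesaely, Herzog and Liss \cite{EHL}, using De Giorgi and Moser techniques. Our approach is in that spirit. Here, however, the noise acts only at the boundary, the flow may be discontinuous, and slow particles rule out a spectral gap.

\subsection{Hypotheses and main results}

We only assume that $\theta$ is measurable and bounded away from $0$ and $\infty$. After a change of time unit,
\[
0<\theta_0\le\theta\le1,\qquad\text{and we set}\quad\delta=1-\inf\theta .
\]

\begin{hypo}\label{H}
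For some $L\ge1$, we have $\delta^2\,\bar a\le La$.
\end{hypo}

This covers all temperatures when $\bar a\le La$, and all coefficients when $\theta$ is constant. Throughout, $c$ and $C$ are positive constants that depend only on $\Omega$, $\theta_0$ and, where Hypothesis \ref{H} is assumed, $L$. \emph{They never depend on $\rp$ or $\rt$.} We set $\|f\|_m=\|(1+\sigma)^{d+1}f\|_{L^1}$, and
\[
\ell=1\ \text{ if }\bar a\le La,\qquad \ell=\log(e/a)\ \text{ otherwise}.
\]

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{H}. For all $t\ge0$ and all $f,g$ with $\langle f\rangle=\langle g\rangle$,
\[
\|S_t(f-g)\|_{L^1}\le C\Big(e^{-cat}+\frac{\ell}{(1+\sqrt a\,t)^{d+1}}\Big)\|f-g\|_m .
\]
Moreover, for all $\alpha\in[0,d+1]$,
\begin{equation}\label{eq:alpha}
\|S_t(f-g)\|_{L^1}\le\frac C{(1+at)^{\alpha}}\big\|(1+a\sigma)^\alpha(f-g)\big\|_{L^1}.
\end{equation}
\end{thm}

Fixed coefficients satisfy Hypothesis \ref{H} for some $L$. Thus \eqref{eq:alpha} contains \eqref{eq:Bernou}, in every dimension, with $\e=0$ allowed and with no weight at large velocities. The main point, however, is the uniformity in the coefficients.

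\begin{coroll}\label{cor:eq}
There is a unique steady state $f_\infty\in L^1(G)$ of mass $1$. Under Hypothesis \ref{H}, every probability density $f$ satisfies
\[
\|S_tf-f_\infty\|_{L^1}\le C\Big(e^{-cat}+\frac{\ell\,a^{(d+1)/2}}{(1+at)^d}\Big)\|(1+a\sigma)f\|_{L^1}+C\int_{\{\sigma>t/8\}}f .
\]
\end{coroll}

To discuss optimality, let $\Theta(t)=\sup\{\|S_tf\|_{L^1}:\langle f\rangle=0,\ \|f\|_m\le1\}$. The next two theorems do not assume Hypothesis \ref{H}.

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(i)] In every domain, $\Theta(t)\ge c$ for $t\le c/\bar a$.
\item[(ii)] In every domain, $\Theta(t)\ge c\,\rp^{-1}\big(\rt(2-\rt)\big)^{-\frac{d-1}2}t^{-d-1}$ for $t\ge a^{-1/2}$.
\item[(iii)] If $\Omega$ is a ball and $\theta\equiv1$, then $\Theta(t)\ge c$ for $t\le c/a$.
\end{enumerate}
\end{thm}

So when $\bar a\le La$, the relaxation time is of exact order $1/a$, and $\Theta(t)$ is of exact order $(\sqrt a\,t)^{-d-1}$ for $t\ge Ca^{-1}\log(e/a)$. One may hope that Hypothesis \ref{H} is superfluous. It is not, and the worst case without it can be identified.

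\begin{thm}\label{thm:worst}
\begin{enumerate}
\item[(i)] For all coefficients and all $t\ge0$, $\Theta(t)\le e^{C/a}(1+t)^{-d-1}$.
\item[(ii)] For every $\theta_0<1$ there are a smooth uniformly convex domain, as close to a ball as we wish, and a smooth $\theta:\pO\to[\theta_0,1]$ with the following property. If $\rt=1$ and $\rp=a$ is small enough, then $\Theta(t)\ge2^{-d-2}$ for all $t\le e^{c/a}$.
\end{enumerate}
\end{thm}

In (ii), a particle bouncing between a hot and a cold piece of wall acts as a heat engine and keeps an energy of order $1/a$. Billiard heat engines with moving parts appear in \cite{CCF}; in our example the wall is at rest.

\begin{rmk}
We do not prove a lower bound matching $e^{-cat}$ in the window $1\ll at\ll\log(e/a)$. When $\bar a\gg a$, we do not claim that the amplitude $\ell a^{-(d+1)/2}$ is sharp, nor that Hypothesis \ref{H} is the exact threshold for a relaxation time $O(1/a)$.
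\end{rmk}

\subsection{Proof strategy}

The main step is a Doeblin-Harris condition at time $K/a$, with a constant independent of $a$. We obtain it without following individual billiard trajectories.

The wall acts on velocities as an Ornstein-Uhlenbeck step in $\RR^{d+1}$. A free flight is determined by its two ends in $\RR\times\pO$, and the wall regularizes each end when the other one is fixed. Combining this with truncations, as Boccardo and Gallou\"et \cite{BG} do for equations with measure data, we show that the flux is uniformly integrable on the time scale $1/a$. A logarithmic estimate in the style of Nash \cite{Nash} then shows that any two solutions overlap. Finally, we count the very slow particles emitted by the wall, and conclude with a renewal inequality.

\subsection{Plan of the paper}

Section \ref{s:setting} sets up the process and studies a single reflection. Section \ref{s:flux} controls the flux, and Section \ref{s:DH} contains the Doeblin-Harris conditions. All the results above are proved in Section \ref{s:main}, except Theorem \ref{thm:worst}(ii), which is the subject of Section \ref{s:engine}.

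\section{Setting, elementary properties, preliminary notions}\label{s:setting}

\subsection{Notations and associated process}

Set $N=d+1$ and $M(v)=(2\pi)^{-\frac{d-1}2}e^{-|v|^2/2}$. Let $d(\Omega)$ be the diameter of $\Omega$ and $\d\zeta$ the surface measure on $\pO$.

We identify the tangent plane at $x$ with $\RR^{d-1}$. We \emph{lift} $v\in\Sigma_\pm^x$ to any $w=(w_\perp,w_\parallel)\in\RR^2\times\RR^{d-1}$ such that $v=\pm|w_\perp|n_x+w_\parallel$. Functions and sets of velocities at the wall are regarded as functions and sets of $w\in\RR^N$. Then $|w|=|v|$, the measure $\d w$ corresponds to $2\pi|v\cdot n_x|\d v$, and the standard Gaussian measure $\nu$ on $\RR^N$ corresponds to $M|v\cdot n_x|\d v$. As is classical (see \cite{Lord} and \cite[Section 2.2]{B22}), the reflection law becomes
\begin{equation}\label{eq:wall}
w'=Aw+\mathsf C_x^{1/2}\xi,\qquad A=\mathrm{diag}\big(\sqrt{1-\rp}\,I_2,(1-\rt)I_{d-1}\big),\qquad\mathsf C_x=\theta(x)(I-A^2),
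\end{equation}
with $\xi\sim\nu$. Note that $\theta_0aI\le\mathsf C_x\le\bar aI$. If $w$ has law $h\nu$, we write $(Q_xh)\nu$ for the law of $w'$. The adjoint $Q_x^*$ in $L^2(\nu)$ is the Markov operator of \eqref{eq:wall}.

Consider a particle with initial law $f$ that moves freely and is reflected according to \eqref{eq:wall}. Let $V_0$ be its initial velocity, $T_j$ the time of its $j$-th collision and $V_j$ its velocity just after. \emph{Flight $j$} is the motion during $(T_j,T_{j+1})$, and $\cF_j$ is the information up to the end of that flight. From \eqref{eq:wall},
\begin{equation}\label{eq:drift}
\EE\big[|V_j|^2\,\big|\,\cF_{j-1}\big]\le(1-a)|V_{j-1}|^2+N .
\end{equation}
Call a velocity or a flight \emph{slow} if $|v|\le2\sqrt a$. The density $\varphi$ of $w'$ in \eqref{eq:wall} satisfies
\begin{equation}\label{eq:dens}
\varphi\le Ca^{-N/2},\qquad \varphi(w')\ge c\det(I-A^2)^{-1/2}\ge c\,\bar a^{-N/2}\quad\text{if $w$ and $w'$ are slow.}
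\end{equation}
Also $\varphi(w'+y)+\varphi(w'-y)\ge c\varphi(w')$ for $|y|\le\sqrt a$. Integrating in $y$ gives
\begin{equation}\label{eq:small}
\PP(|V_j|\le s\,|\,\cF_{j-1})\le C(s/\sqrt a)^N\,\PP(V_j\text{ is slow}\,|\,\cF_{j-1}),\qquad s\le\sqrt a .
\end{equation}
Consequently
\begin{equation}\label{eq:omega}
\EE\big[|V_j|^{-1}\,\big|\,\cF_{j-1}\big]\le C\,\EE[\omega(V_j)\,|\,\cF_{j-1}],\qquad\text{where }\ \omega(v):=\frac1{|v|+\sqrt a}.
\end{equation}

The interior ball condition gives $c|v\cdot n_x|/|v|^2\le\sigma(x,v)\le d(\Omega)/|v|$ for $v\in\Sigma_-^x$. We use two consequences, valid for flights leaving or reaching any given boundary point.
\begin{enumerate}
\item[(F1)] The lifted velocities $|w|\le V$ whose flight lasts less than $\e$ have Lebesgue measure at most $C\e^2V^{d+3}$.
\item[(F2)] For $t\ge1$, there is a set of lifted velocities of measure $ct^{-N}$, contained in $\{|w|\le1/t\}$, whose flights last more than $t$.
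\end{enumerate}
Let $R_0=\sqrt{2N/a}$ and $T>0$. By (F2), a collision with incoming speed at most $R_0$ is followed by a flight longer than $T$ with probability bounded below. At most one such flight starts before $T$, so the expected number of these collisions before $T$ is finite. If $\EE|V_0|^2<\infty$, summing \eqref{eq:drift} shows that the expected number of all collisions before $T$ is finite. Hence the process does not explode. Its law at time $t$ is $S_tf$, the solution of \eqref{eq:pb} obtained by following characteristics. By truncation in velocity, it is enough to prove the estimates of Sections \ref{s:flux} and \ref{s:DH} for data of finite energy, which we do.

\subsection{The space of flights}

For an interval $I$, let $\Gamma_I=I\times\pO$, with points $p=(t,x)$ and measure $\d p=\d t\,\d\zeta$. Let $\FF_I$ be the set of free flights, from wall to wall, that depart during $I$. We write $\Gamma_T$ and $\FF_T$ when $I=(0,T)$. Write $x\leftrightarrow y$ if the open segment between $x,y\in\pO$ lies in $\Omega$ and is transversal to $\pO$ at both ends, and set
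\[
J(x,y)=|(x-y)\cdot n_x|\,|(x-y)\cdot n_y|\,\one_{\{x\leftrightarrow y\}}.
\]
Grazing flights are negligible. By the usual changes of variables (see \cite[Lemma 2.3]{EGKM}), the following expressions define the same \emph{Liouville measure} on flights:
\begin{itemize}
\item $|v\cdot n_x|\,\d v\,\d p$, at departure or at arrival;
\item $\d x\,\d v$, for the flights in progress at a given time;
\item $J(x,y)|t-t'|^{-d-2}\d p\,\d p'$, in terms of the two ends $p=(t,x)$ and $p'=(t',y)$.
\end{itemize}
Let $\mu$ be $M(v)$ times this measure. At either end, $\d\mu=\d\nu\,\d p$.

For $f\ge0$, the function $h=S_tf/M$ is constant along flights, so we view it as a function of the flight. If $\langle f\rangle=1$, then $\int_Bh\,\d\mu$ is the expected number of flights of the particle in a set $B\subset\FF_{(0,\infty)}$. We write $h_+(p,\cdot)$ and $h_-(p,\cdot)$ for the values of $h$ on flights arriving at $p$ and departing from $p$. The boundary condition reads $h_-=Q_xh_+$. Integrating $\Phi(h)$ in two ways over the flights that meet $[s,t]$, we get, whenever the terms are finite,
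\begin{equation}\label{eq:balance}
\int_G\Phi(h(t))M-\int_G\Phi(h(s))M=\int_{\Gamma_{(s,t)}}\int\big(\Phi(h_-)-\Phi(h_+)\big)\d\nu\,\d p .
\end{equation}

As in \cite{B22}, we use a result of Evans \cite[Proposition 1.7]{Evans}: in a bounded $C^1$ domain there is an integer $P$ such that any two boundary points are the ends of a chain $z_0\leftrightarrow z_1\leftrightarrow\dots\leftrightarrow z_P$.

\begin{lemma}\label{l:conn}
The $P$-th iterate of the kernel $J$ is bounded below by some $c>0$. For a bounded interval $I$ and $\kappa\in L^1(\Gamma_I)$, there is $\bar\kappa\in\RR$ such that
\[
\int_{\Gamma_I}|\kappa-\bar\kappa|\,\d p\le C_{|I|}\int|\kappa(p)-\kappa(p')|\,\d\mu,
\]
where the last integral is over the flights whose two ends $p,p'$ are in $\Gamma_I$.
\end{lemma}

\begin{proof}
The relation $\leftrightarrow$ is open, so $J$ is lower semicontinuous. Its $P$-th iterate is lower semicontinuous by Fatou's lemma and positive by Evans' result. It is thus bounded below on the compact set $(\pO)^2$. The same argument applies on $\Gamma_{\bar I}$ to the symmetric kernel
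\[
k(p,p')=\min\Big\{1,\,J(x,y)|t-t'|^{-d-2}M\Big(\frac{x-y}{t-t'}\Big)\Big\}\one_{\{t\ne t'\}}.
\]
The triangle inequality along chains of length $P$ then gives $\iint|\kappa(p)-\kappa(p')|\le C\iint k(p,p')|\kappa(p)-\kappa(p')|$. Take for $\bar\kappa$ the mean of $\kappa$.
\end{proof}

\subsection{Dissipation at the wall}

Let $\|\cdot\|$ be the norm of $L^2(\nu)$ and $\Pi_i$ the projection on the Hermite polynomials of degree $i$. Define
\[
\cE(g)=\sum_{i\ge0}\min\{1,a(i+1)\}\,\|\Pi_ig\|^2 .
\]

\begin{lemma}\label{l:sob}
For $g\in L^2(\nu)$, $E\subset\RR^N$ of Lebesgue measure $|E|$, and $R\ge1$,
\begin{align}
\int_E\omega g^2\,\d\nu&\le C\big(a^{-1}|E|^{1/N}+a^{-1/2}\big)\cE(g),\label{eq:sob1}\\
\int_{\{|w|\ge R\}}\omega g^2\,\d\nu&\le C\big(a^{-1}R^{-3}+R^{-1}\big)\cE(g),\label{eq:sob2}\\
\int_{\{|w|\le2\sqrt a\}}g^2\,\d\nu&\le C\cE(g).\label{eq:sob3}
\end{align}
\end{lemma}

\begin{proof}
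Write $g=g'+g''$ with $g'=\sum_{a(i+1)\le1}\Pi_ig$. Then $\|g''\|^2\le\cE(g)$, which gives the terms $a^{-1/2}$ and $R^{-1}$. The function $\psi=g'(\d\nu/\d w)^{1/2}$ satisfies
\[
\int\Big(|\nabla\psi|^2+\frac{|w|^2}4\psi^2\Big)\d w=\sum_i\Big(i+\frac N2\Big)\|\Pi_ig'\|^2\le\frac Ca\cE(g).
\]
This proves \eqref{eq:sob2}. Since $N\ge3$, the H\"older and Sobolev inequalities give
\[
\int_E|w|^{-1}\psi^2\le C\big\||w|^{-1}\big\|_{L^{N/2}(E)}\int|\nabla\psi|^2\le C|E|^{1/N}\int|\nabla\psi|^2,
\]
which proves \eqref{eq:sob1}. Taking $E=\{|w|\le2\sqrt a\}$ gives \eqref{eq:sob3}.
\end{proof}

Hypothesis \ref{H} enters only through the next three lemmas. In all three, the error due to the temperature is quadratic in $\delta$.

\begin{lemma}\label{l:coer}
Under Hypothesis \ref{H}, for $g\in L^2(\nu)$,
\[
\max\{\|Q_xg\|^2,\|Q_x^*g\|^2\}\le\|g\|^2-c\,\cE(g)+Ca\int\omega g^2\,\d\nu .
\]
\end{lemma}

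\begin{proof}
\textbf{Step 1.} In dimension one, let $\mathcal M_{\rho,\vartheta}\phi(w)=\EE\,\phi(\rho w+\sqrt{\vartheta b}\,\xi)$, where $|\rho|<1$, $b=1-\rho^2$ and $0<\vartheta\le1$. We claim that, in the Gaussian $L^2$ space,
\begin{equation}\label{eq:mehler}
\|\mathcal M_{\rho,\vartheta}\|^{-2}\ge1-(1-\vartheta)^2b .
\end{equation}
After conjugation by $e^{-w^2/4}$, the operator acts on $L^2(\d w)$ with kernel
\[
(2\pi\vartheta b)^{-1/2}e^{-\frac\alpha2w^2-\frac\beta2w'^2+\kappa ww'},\qquad\alpha=\frac{\rho^2}{\vartheta b}+\frac12,\quad\beta=\frac1{\vartheta b}-\frac12,\quad\kappa=\frac\rho{\vartheta b}.
\]
Inverse dilations of $w$ and $w'$ replace $\alpha$ and $\beta$ by $\sqrt{\alpha\beta}$. Schur's test with $e^{-\tau w^2/2}$, $\tau=\sqrt{\alpha\beta-\kappa^2}$, then gives
\[
\|\mathcal M_{\rho,\vartheta}\|^{-2}\ge\vartheta b\big(\sqrt{\alpha\beta}+\tau\big)=\sqrt{\rho^2+y^2}+y,\qquad y=\frac b2\sqrt{1-(1-\vartheta)^2}.
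\]
The right side is $2$-Lipschitz in $y$ and equals $1$ at $y=b/2$. Since $0\le b/2-y\le(1-\vartheta)^2b/2$, we get \eqref{eq:mehler}.

\textbf{Step 2.} The operator $Q_x^*$ is a tensor product of operators $\mathcal M_{\rho,\theta}$ with $\theta=\theta(x)$ and $b\in[a,\bar a]$. Let $r=(1-\theta_0a/8)^{1/2}$. Comparing means and variances,
\[
\mathcal M_{\rho,\theta}=\mathcal M_{r,1}\mathcal M_{\rho',\vartheta'}\mathcal M_{r,1},\qquad\rho'=\rho/r^2,\quad b'=1-\rho'^2,\quad(1-\vartheta')b'=(1-\theta)b/r^2 .
\]
Here $b'\le b$ and $r^4b'\ge(1-\theta_0/4)b$, so $0\le1-\vartheta'\le\delta/(1-\theta_0/4)\le1-c$. By \eqref{eq:mehler}, the middle factor has squared norm at most $1+C\delta^2\bar a\le1+Ca$. The tensor product of the outer factors is $\sum_ir^i\Pi_i$. Hence both $\|Q_xg\|^2$ and $\|Q^*_xg\|^2$ are at most $(1+Ca)\sum_ir^{2i}\|\Pi_ig\|^2$.

There is $i_0\ge1$, independent of $a$, such that $(1+Ca)r^{2i}\le r^i\le1-c\min\{1,a(i+1)\}$ for $i\ge i_0$. The terms $i<i_0$ produce an error at most $Ca\sum_{i<i_0}\|\Pi_ig\|^2$. This is at most $Ca\int\omega g^2\d\nu$, by the Cauchy-Schwarz inequality and $1/\omega\le1+|w|$.
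\end{proof}

For $\lambda>0$, let $\Phi_\lambda(s)=\int_0^s(z\wedge\lambda)\,\d z$. This function is increasing and $\lambda$-Lipschitz.

\begin{lemma}\label{l:trunc}
Assume Hypothesis \ref{H}. If $0\le h_+\in L^1(\nu)$ and $h_-=Q_xh_+$, then
\[
c\,\cE(h_+\wedge\lambda)+c\,\cE(h_-\wedge\lambda)\le\int\big(\Phi_\lambda(h_+)-\Phi_\lambda(h_-)\big)\d\nu+Ca\lambda\int\omega(h_++h_-)\,\d\nu .
\]
\end{lemma}

\begin{proof}
Put $g_\pm=h_\pm\wedge\lambda$. We have
\[
\Phi_\lambda(s)=\min_{0\le z\le s}\{\lambda(s-z)+z^2/2\}=\max_{0\le z\le\lambda}\{sz-z^2/2\},
\]
and both extrema are attained at $z=s\wedge\lambda$. Use the first formula with $s=h_-$, $z=Q_xg_+$, and the second with $s=h_+$, $z=Q_x^*g_-$. This gives
\[
2\int\big(\Phi_\lambda(h_+)-\Phi_\lambda(h_-)\big)\d\nu\ge\max\big\{\|g_+\|^2-\|Q_xg_+\|^2,\ \|g_-\|^2-\|Q_x^*g_-\|^2\big\}.
\]
We conclude by Lemma \ref{l:coer} and $g_\pm^2\le\lambda h_\pm$.
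\end{proof}

\begin{lemma}\label{l:log}
Let $0<h_+\in L^1(\nu)$ and $h_-=Q_xh_+$, and suppose that $u_\pm=\log h_\pm\in L^1(\nu)$. There is $C_0$, depending only on $d$ and $\theta_0$, such that
\[
D:=\int(u_--u_+)\,\d\nu+C_0\delta^2\bar a\ge0 .
\]
Under Hypothesis \ref{H}, with $\kappa=\int u_+\d\nu$, we also have
\[
\int\big(|u_+-\kappa|+|u_--\kappa|\big)\d\nu\le C(1+D/a).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\rho$ be a diagonal entry of $A$, $b=1-\rho^2$ and $\theta=\theta(x)$. Set $\hat\rho=\mathrm{sgn}(\rho)\sqrt{1-\theta b}$ if $b\le\frac12$, and $\hat\rho=\rho$ otherwise. Let $(X,X')$ be a Gaussian pair with both marginals $\nu$, whose coordinate pairs are independent with correlations $\hat\rho$. Let $e^{Y_0}$ be the density of the law of $(w,w')$ in \eqref{eq:wall}, for $w\sim\nu$, with respect to the law of $(X,X')$, evaluated at $(X,X')$.

The relative entropy $-\EE Y_0$ is a sum over coordinates. A coordinate contributes $(\hat\rho-\rho)^2/(2\theta b)\le C\delta^2b$ if $b\le\frac12$, and $\frac12(\theta^{-1}-1+\log\theta)\le C\delta^2b$ otherwise. Thus $-\EE Y_0\le C_0\delta^2\bar a$.

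By definition of $Q_x$, the variable $Y=Y_0+u_+(X)-u_-(X')$ satisfies $\EE e^Y=1$. Therefore $0\le\EE(e^Y-1-Y)=-\EE Y\le D$. Likewise $\EE(e^{Y_0}-1-Y_0)\le C_0\delta^2\bar a$. Since $|y|\le C\sqrt a+C(e^y-1-y)/\sqrt a$ for all $y\in\RR$, Hypothesis \ref{H} gives
\begin{equation}\label{eq:onestep}
\EE|u_+(X)-u_-(X')|\le C\sqrt a\,(1+D/a).
\end{equation}

\textbf{Step 2.} We chain rotations, an idea used by Kindler and O'Donnell \cite{KO}. As $1-\hat\rho^2\ge\theta_0a$, there is an integer $n\le C/\sqrt a$ with $\cos(\pi/4n)\ge|\hat\rho|$ in every coordinate. In $\RR^3$, take unit vectors $e_0,e_2,\dots,e_{2n}$ equally spaced on a quarter of a great circle. For each coordinate we can find unit vectors $e_{2l+1}$ whose scalar products with $e_{2l}$ and $e_{2l+2}$ both equal $\hat\rho$.

Take the scalar products of these vectors with a standard Gaussian vector of $\RR^3$, independently for each coordinate. We obtain $X_0,\dots,X_{2n}$ such that each $(X_{2l},X_{2l\pm1})$ has the law of $(X,X')$, while $X_0$ and $X_{2n}$ are independent. By \eqref{eq:onestep},
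\[
\int|u_+-\kappa|\,\d\nu\le\EE|u_+(X_0)-u_+(X_{2n})|\le2n\,\EE|u_+(X)-u_-(X')|\le C(1+D/a).
\]
Using \eqref{eq:onestep} once more gives the bound for $u_-$.
\end{proof}

\section{Control of the flux}\label{s:flux}

In this section $f$ is a probability density, $T>0$, and
\[
W=\int_{\FF_T}\omega h\,\d\mu=\EE\sum_{j\ge1}\one_{\{T_j<T\}}\,\omega(V_j)<\infty,\qquad W_*=W+\frac1a .
\]

\subsection{Fast particles and level sets}

The two lemmas of this subsection do not use Hypothesis \ref{H}. Let $j_0$ be the first $j\ge1$ with $|V_j|\le R_0=\sqrt{2N/a}$.

\begin{lemma}\label{l:fast}
We have
\[
\EE\sum_{1\le j<j_0}|V_j|^{-1}\le Ca^{-1/2},\qquad\EE\sum_{j\ge j_0}\one_{\{T_j<T\}}(1+|V_j|^2)\le Ca^{-3/2}W_* .
\]
\end{lemma}

\begin{proof}
The function $\phi(s)=(s+R_0^2)^{-1/2}$ is convex and decreasing. If $|V_j|>R_0$, Jensen's inequality and \eqref{eq:drift} give
\[
\EE\big[\phi(|V_{j+1}|^2)\,\big|\,\cF_j\big]\ge\phi\big((1-a/2)|V_j|^2\big)\ge\phi(|V_j|^2)+ca|V_j|^{-1}.
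\]
Since $0\le\phi\le1/R_0$, the first bound follows by summation.

Next, summing \eqref{eq:drift} gives $\EE\sum_{j\ge j_0}\one_{\{T_j<T\}}(a|V_j|^2-N)\le R_0^2$. As $\one_{\{|v|\le R_0\}}\le2R_0\omega(v)$, we have $a|v|^2-N\ge\frac a2|v|^2-2NR_0\omega(v)$ and $1\le|v|^2+2R_0\omega(v)$. The second bound follows.
\end{proof}

For an integer $k\ge1$, let $A_k$ be the set of flights in $\FF_{(0,\infty)}$ with $|v|^2\le k$ and $h\ge e^k$. The next lemma says that every flight of $A_k$ lies in a small set of velocities, when seen from one of its two ends. Set $\beta=\frac14(d+4)^{-2}$.

\begin{lemma}\label{l:level}
There are sets $B_k\subset\Gamma_{(0,\infty)}$ with the following properties.
\begin{enumerate}
\item[(a)] If $p\notin B_k$, the lifted velocities of the flights of $A_k$ departing from $p$ have Lebesgue measure at most $Ce^{-\beta k}$.
\item[(b)] For every $p$, the lifted velocities $|w|\le\sqrt k+e^{\beta k}$ of the flights with one end at $p$ and the other in $B_k$ have Lebesgue measure at most $Ce^{-\beta k}$.
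\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be a unit interval and $\e\le1$. The particle starts at most $2/\e$ flights of duration at least $\e$ during $I$. On $A_k$ we have $Mh\ge ce^{k/2}$. With (F1), the Liouville measure of $A_k\cap\FF_I$ is therefore at most $C\e^2k^{(d+3)/2}+Ce^{-k/2}/\e$. For $\e=e^{-k/6}$, this is at most $Ce^{-k/4}$.

Let $B_k$ be the set of $p$ at which the measure in (a) exceeds $e^{-k/8}$. Then (a) holds, and $B_k\cap\Gamma_I$ has measure at most $Ce^{-k/8}$ for each unit interval $I$.

For (b), treat the flights shorter than $\e$ by (F1), and the others by the two-end expression of the Liouville measure. We get the bound $C\e^2e^{(d+3)\beta k}+C\e^{-d-2}e^{-k/8}$. It remains to take $\e^{d+4}=e^{-k/8}$.
\end{proof}

We deduce that
\begin{equation}\label{eq:count}
\EE\,\#\{j\ge j_0+2:\ T_j<T,\ \text{flight }j\in A_k\}\le Ca^{-(N+3)/2}e^{-\beta k}W_* .
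\end{equation}
Indeed, if flight $j$ is in $A_k$, then one of three things happens: it departs from outside $B_k$; or flight $j-1$ ends in $B_k$ and $|V_{j-1}|\le e^{\beta k}$; or $|V_{j-1}|>e^{\beta k}$. By \eqref{eq:dens} and Lemma \ref{l:level}, the first two cases have probability at most $Ca^{-N/2}e^{-\beta k}$, conditionally on $\cF_{j-1}$ and $\cF_{j-2}$ respectively. Lemma \ref{l:fast} bounds the expected number of trials. It also handles the third case, by Chebyshev's inequality.

\subsection{Uniform integrability}

We assume Hypothesis \ref{H} in this subsection. Integrate Lemma \ref{l:trunc} over $\Gamma_T$ and use \eqref{eq:balance}. We have $\int_G\Phi_\lambda(h(0))M\le\lambda$. Also $\int_{\Gamma_T}\int\omega h_+\le W+a^{-1/2}$, since only the first arrival does not end a flight of $\FF_T$. Hence, for every $\lambda>0$,
\begin{equation}\label{eq:energy}
\int_{\Gamma_T}\big(\cE(h_+\wedge\lambda)+\cE(h_-\wedge\lambda)\big)\d p\le C\lambda\,aW_* .
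\end{equation}

\begin{prop}\label{p:UI}
For every integer $k_0\ge1$,
\[
\int_{\FF_T}\omega h\,\one_{\{h\ge e^{k_0}\}}\,\d\mu\le Ca^{-1/2}+Ck_0^{-3/10}W_* .
\]
\end{prop}

\begin{proof}
Write the left side as the expectation of a sum over the flights of the particle. We discard the flights $j\le j_0+1$ and the flight in progress at time $T$. By Lemma \ref{l:fast} and $\omega\le a^{-1/2}$, they contribute at most $Ca^{-1/2}$.

Among the remaining flights with $e^k\le h<e^{k+1}$, let $I_k$ be the contribution of those with $|v|^2\le k$, and $I_k'$ that of those with $|v|^2>k$. These flights have both ends in $\Gamma_T$, and on them
\begin{equation}\label{eq:hg}
h\le e^{1-k}(h\wedge e^k)^2 .
\end{equation}

\textbf{Step 1: moderate speeds.} Apply \eqref{eq:sob1} at the departure point if that point is not in $B_k$, and at the arrival point otherwise. By \eqref{eq:hg}, Lemma \ref{l:level} and \eqref{eq:energy},
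\[
I_k\le C\big(e^{-\beta k/N}+\sqrt a\big)W_* .
\]
On the other hand, \eqref{eq:count} gives $I_k\le Ca^{-(N+4)/2}e^{-\beta k}W_*$. Since
\[
\min\big\{\sqrt a,\ a^{-(N+4)/2}e^{-\beta k}\big\}\le e^{-\beta k/(N+5)},
\]
we obtain $I_k\le Ce^{-ck}W_*$.

\textbf{Step 2: large speeds.} By \eqref{eq:hg}, \eqref{eq:sob2} and \eqref{eq:energy}, we have $I_k'\le C(k^{-3/2}+ak^{-1/2})W_*$. For any $k_1$, we have $\omega\le k_1^{-3/2}|v|^2$ when $|v|^2>k_1$. So Lemma \ref{l:fast} gives $\sum_{k\ge k_1}I_k'\le C(ak_1)^{-3/2}W_*$.

If $k_0\ge a^{-5/4}$, take $k_1=k_0$ and note that $(ak_0)^{-3/2}\le k_0^{-3/10}$. Otherwise take $k_1=\lceil a^{-5/4}\rceil$. Then
\[
\sum_{k\ge k_0}I_k'\le C\big(k_0^{-1/2}+a^{3/8}\big)W_*\le Ck_0^{-3/10}W_* .\qedhere
\]
\end{proof}

\begin{coroll}\label{c:flux}
We have $W\le C(T+1/a)$. Moreover, there are $K_0,c_1>0$ such that, if $T\ge K_0/a$ and $f$ is supported in $\{\sigma\le T/2\}$, then
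\[
\mu\big(\FF_T\cap\{h\ge c_1\}\big)\ge c_1T .
\]
\end{coroll}

\begin{proof}
Since $N\ge3$, we have $\int_{\FF_T}(1+\omega^2)\d\mu\le CT$. For $k_0$ large, Proposition \ref{p:UI} thus gives $W\le Ce^{k_0}T+Ca^{-1/2}+\frac12W_*$. This is the first claim.

Under the support condition, the flights departing in $(0,T)$ cover $(T/2,T)$. Flight $j$ lasts at most $d(\Omega)/|V_j|$, so \eqref{eq:omega} gives $W\ge c_0T$ for some $c_0>0$. For $T\ge1/a$ we have $W_*\le CT$. We can therefore choose $k_0$, $K_0$ and $c'>0$ so that each of the sets $\{h\ge e^{k_0}\}$ and $\{h<c'\}$ contributes at most $c_0T/3$ to $W$. By the Cauchy-Schwarz inequality,
\[
c_0T/3\le e^{k_0}(CT)^{1/2}\,\mu\big(\FF_T\cap\{h\ge c'\}\big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Slow particles}

Let $\jmath(p)=\int_{\{|w|\le2\sqrt a\}}h_+(p,w)\,\d\nu$ be the density of slow arrivals, and let $\tau_1=d(\Omega)/\sqrt a$. Every flight longer than $\tau_1$ is slow. By \eqref{eq:dens} and the two-end expression of $\mu$,
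\begin{align}
h_-(p,w)&\ge c\,\bar a^{-N/2}\jmath(p)\qquad\text{for slow }w,\label{eq:slow1}\\
\jmath(t,y)&\ge c\,\bar a^{-N/2}\int_{\tau_1}^t\int_{\pO}J(x,y)\,\tau^{-d-2}\,\jmath(t-\tau,x)\,\d\zeta(x)\,\d\tau,\qquad t\ge\tau_1.\label{eq:slow2}
\end{align}

\begin{prop}\label{p:long}
Let $r\ge r_0:=\max\{1,d(\Omega)\}$. The expected number of flights that depart in $(0,1/a)$ and last more than $r/a$ is at most $\eta r^{-N}$, where one can take $\eta=C\ell a^{N/2}$ under Hypothesis \ref{H}, and $\eta=Ca^{-N/2}$ in general.
\end{prop}

\begin{proof}
Let $T=1/a$, and let $Z$ be the expected number of slow flights departing in $(0,T)$. A flight longer than $r/a$ has speed at most $d(\Omega)a/r\le\sqrt a$. By \eqref{eq:small}, we may take $\eta=Ca^{N/2}Z$, so it remains to bound $Z$. At most one flight is in progress at time $T$, so $\int_{\Gamma_T}\jmath\ge Z-1$.

\textbf{Step 1: the general case.} By (F2) and \eqref{eq:dens}, a slow arrival is followed by a flight longer than $T$ with probability at least $ca^N$. Hence $ca^N(Z-1)\le1$.

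\textbf{Step 2: under Hypothesis \ref{H}, $Z\le C\log(e/a)$.} Here $W_*\le C/a$ by Corollary \ref{c:flux}. The slow flights with $h<e^4$ contribute at most $Ca^{N/2}T\le C$. The flights $j\le j_0+1$ contribute at most $2$.

Consider the other slow flights with $e^k\le h<e^{k+1}$, $k\ge4$. They contribute at most $C$, by \eqref{eq:hg}, \eqref{eq:sob3} and \eqref{eq:energy}. They belong to $A_k$, so they also contribute at most $Ca^{-(N+5)/2}e^{-\beta k}$, by \eqref{eq:count}. Summing the smaller of the two bounds over $k$ gives the claim.

\textbf{Step 3: if $\bar a\le La$, then $Z\le C$.} We may assume $Z>1$. Let $T'=T+2P\tau_1\le C/a$ and $\bar h_\pm=\int_0^{T'}h_\pm\,\d t$, so that $\bar h_-=Q_x\bar h_+$. The billiard map $F$, which sends a departure $(x,v)$ to the next arrival, preserves $\d\zeta\,\d\nu$. We have $\bar h_+\le\bar h_-\circ F^{-1}+\bar h_0$, where $\bar h_0$ accounts for the first arrival and has integral at most $1$. Hence $\iint\Phi_\lambda(\bar h_+)\le\iint\Phi_\lambda(\bar h_-)+\lambda$. Lemma \ref{l:trunc}, Corollary \ref{c:flux} and \eqref{eq:sob3} now give
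\begin{equation}\label{eq:stat}
\int_{\pO}\int_{\{|w|\le2\sqrt a\}}(\bar h_-\wedge\lambda)^2\,\d\nu\,\d\zeta\le C\lambda\qquad\text{for all }\lambda>0 .
\end{equation}
On the other hand, $\bar a^{-N/2}\int_{\tau_1}^{2\tau_1}\tau^{-d-2}\d\tau\ge c$. Integrate \eqref{eq:slow2} in time, keep only $\tau\le2\tau_1$, and iterate $P$ times. By Lemma \ref{l:conn}, $\int_0^{T'}\jmath(t,y)\,\d t\ge c(Z-1)$ for almost every $y$. By \eqref{eq:slow1}, $\bar h_-\ge\lambda:=c(Z-1)a^{-N/2}$ at all slow velocities. With this $\lambda$, \eqref{eq:stat} reads $\lambda^2a^{N/2}\le C\lambda$. Thus $Z\le C$.
\end{proof}

\section{Doeblin-Harris condition}\label{s:DH}

\begin{thm}\label{thm:DH}
Assume Hypothesis \ref{H}. There is $K_1$, depending only on $\Omega,\theta_0,L$, with the following property. If $K\ge K_1$, $T=K/a$, and $f,g$ are probability densities supported in $\{\sigma\le T/2\}$, then
\[
\int_G\min\{S_Tf,S_Tg\}\ge ce^{-K^2}.
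\]
\end{thm}

\begin{proof}
Let $m_0=\int_GM$ and $s^-=\max\{-s,0\}$. Constants in this proof do not depend on $K$.

\textbf{Step 1: the logarithmic identity.} Consider a solution $M\tilde h$ whose initial datum has finite energy and is bounded below by a positive multiple of $M$. By (F2), at each $p\in\Gamma_T$ a fixed set of arriving flights was already in progress at time $0$. Hence $\tilde h_-\ge c'e^{-C'|w|^2}$ on $\Gamma_T$, for constants $c',C'$ that may depend on all the parameters. All the logarithms below are therefore integrable.

Put $\cH(t)=-\int_GM\log\tilde h(t)$, and let $D(p)\ge0$ be given by Lemma \ref{l:log}. By \eqref{eq:balance},
\begin{equation}\label{eq:Nash}
\cH(t)+\int_{\Gamma_{(s,t)}}D\,\d p=\cH(s)+C_0\,\zeta(\pO)\,\delta^2\bar a\,(t-s).
\end{equation}
This identity does not use Hypothesis \ref{H}. Under that hypothesis, its last term is at most $CK$ for $0\le s\le t\le T$. Note also that $0\le\int_GM(\log\tilde h)^-\le\cH+\int_GM\tilde h$.

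For $h^M=S_tM/M$, this gives
\begin{equation}\label{eq:hM}
\int_GM(\log h^M(t))^-\le CK,\qquad t\le T .
\end{equation}
From now on $\tilde h=h+e^{-K^2}h^M$, where $h=S_tf/M$, and $u=\log\tilde h$. Since $\cH(0)\le m_0K^2$, we have $\int_{\Gamma_T}D\le CK^2$. By Lemma \ref{l:log}, the quantity
\[
o(p)=\int\big(|u_+-\kappa(p)|+|u_--\kappa(p)|\big)\d\nu
\]
satisfies $\int_{\Gamma_T}o\,\d p\le C(T+K^2/a)\le CKT$.

\textbf{Step 2: a good time window.} Fix $\tau_0$ such that $\int_{\{\sigma(x,-v)\ge\tau_0\}}M\le m_0/100$. Cut $(0,T)$ into intervals of length $\tau_0$ and a remainder. By Corollary \ref{c:flux}, for $K$ large, at least $cT$ of these intervals $I$ satisfy $\mu(\FF_I\cap\{h\ge c_1\})\ge c$. By Step 1, one of them also satisfies $\int_{\Gamma_I}o\le CK$. We fix this interval.

On a flight from $p$ to $p'$ we have $|\kappa(p)-\kappa(p')|\le|u-\kappa(p)|+|u-\kappa(p')|$. So Lemma \ref{l:conn} provides $\bar\kappa$ with $\int_{\FF_I}|u-\bar\kappa|\,\d\mu\le CK$. Since $u\ge\log c_1$ on a subset of $\FF_I$ of measure at least $c$, we get $\bar\kappa\ge-CK$. Therefore
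\[
\int_{\FF_I}u^-\,\d\mu\le CK .
\]

\textbf{Step 3: conclusion.} Let $t_*$ be the right end of $I$. The flights in progress at $t_*$ with $\sigma(x,-v)<\tau_0$ belong to $\FF_I$. On the others we use $u^-\le K^2+(\log h^M)^-$ and \eqref{eq:hM}. Thus $\cH(t_*)\le m_0K^2/100+CK$. By \eqref{eq:Nash}, for $K$ large,
\[
\int_GMu^-(T)\le m_0K^2/50 .
\]
By Markov's inequality, each of the sets $\{u(T)\le-K^2/2\}$ and $\{h^M(T)\ge25\}$ has $M$-measure at most $m_0/25$. Outside them, $h(T)\ge e^{-K^2/2}-25e^{-K^2}\ge e^{-K^2}$. The same holds for $g$. So $\min\{S_Tf,S_Tg\}\ge e^{-K^2}M$ on a set of $M$-measure at least $m_0/2$.
\end{proof}

Without Hypothesis \ref{H}, we force the particle to slow down, at an exponential cost.

\begin{prop}\label{p:DH}
There is $C_2$, depending only on $\Omega,\theta_0$, such that if $T\ge C_2a^{-2}$ and $f,g$ are probability densities supported in $\{\sigma\le T/2\}$, then $\int_G\min\{S_Tf,S_Tg\}\ge e^{-C/a}T^{-C}$.
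\end{prop}

\begin{proof}
By \eqref{eq:omega} and Lemma \ref{l:fast}, $\EE(T_{j_0+1}-T_1)\le Ca^{-1/2}$. So with probability at least $\frac12$, the particle reaches the wall with speed at most $R_0$ before time $T/2+Ca^{-1/2}$.

Suppose that the incoming speed at a collision is at most $(n+1)\sqrt a$, with $n\ge2$. Choose $y$ with $|y|\le(n-1)\sqrt a$ and $|y-Aw|\le2\sqrt a$. Then \eqref{eq:wall} reads $w'=y+\mathsf C_x^{1/2}\xi'$, where $\xi'$ is a standard Gaussian vector shifted by at most $2\theta_0^{-1/2}$. If $|\xi'|^2\le\min\{1,na\}$ and $y\cdot\mathsf C_x^{1/2}\xi'\le0$, then $|w'|^2\le(n-1)^2a+na\le n^2a$. This event has probability at least $c\min\{1,na\}^{N/2}$. By \eqref{eq:dens}, the bound persists, with a smaller $c$, if we also require $|w'|\ge c_2a$ for a small constant $c_2$.

Apply this successively for $n=\lceil R_0/\sqrt a\rceil,\dots,2$. There are at most $C/a$ steps, each lasting at most $C/a$. Since $\prod_{n\le1/a}(na)\ge e^{-C/a}$, the total probability is at least $e^{-C/a}$. For $C_2$ large, we deduce that $\int_{\Gamma_{2T/3}}\jmath\ge e^{-C/a}$.

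Now iterate \eqref{eq:slow2} $P$ times, up to an arrival time $t\in[5T/6,T]$. Keep the first $P-1$ durations in $[T/(24P),T/(12P)]$; the last one then lies in $[T/12,T]$. All of them exceed $\tau_1$ if $C_2$ is large. By Lemma \ref{l:conn}, $\jmath\ge e^{-C/a}T^{-C}$ on $\Gamma_{[5T/6,T]}$. By \eqref{eq:slow1}, $S_Tf\ge e^{-C/a}T^{-C}$ on $\Omega\times\{\sqrt a\le|v|\le2\sqrt a\}$. The same holds for $g$.
\end{proof}

\section{Proof of the main results}\label{s:main}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:worst}(i)}

Replacing $f$ by $f-g$, we assume $\langle f\rangle=0$. Put $u_k=\|S_{k/a}f\|_{L^1}$.

\textbf{Step 1: long flights.} For $\phi\in L^1(G)$ and $r\ge r_0$, Proposition \ref{p:long} and $|S_t\phi|\le S_t|\phi|$ give
\[
\int_{\{a\sigma>r\}}|S_{1/a}\phi|\le\int_{\{a\sigma>r+1\}}|\phi|+\eta r^{-N}\|\phi\|_{L^1}.
\]
By iteration,
\begin{equation}\label{eq:tail}
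\int_{\{a\sigma>r\}}|S_{k/a}\phi|\le\int_{\{a\sigma>r+k\}}|\phi|+\eta\sum_{i=0}^{k-1}(r+i)^{-N}\|S_{(k-1-i)/a}\phi\|_{L^1}.
\end{equation}

\textbf{Step 2: a renewal inequality.} Choose $r_1\ge r_0$ with $\eta\sum_{i\ge0}(r_1+i)^{-N}\le\frac14$. By Section \ref{s:DH}, there are an integer $K\ge2r_1$ and $\e\in(0,1)$ such that any two probability densities supported in $\{a\sigma\le r_1\}$ overlap by at least $\e$ at time $K/a$. Under Hypothesis \ref{H} we have $\eta\le C$, and Theorem \ref{thm:DH} allows $K+1/\e\le C$. In general, Proposition \ref{p:DH} allows $K\le Ca^{-C}$ and $1/\e\le e^{C/a}$.

Let $\langle\phi\rangle=0$ and $b=\int_{\{a\sigma>r_1\}}|\phi|$. The positive and negative parts of $\phi$ each have mass at least $\frac12\|\phi\|_{L^1}-b$ in $\{a\sigma\le r_1\}$. Hence
\[
\|S_{K/a}\phi\|_{L^1}\le(1-\e)\|\phi\|_{L^1}+2\e b .
\]
Take $\phi=S_{k/a}f$ and bound $b$ by \eqref{eq:tail}. We get $u\le F+q*u$ for sequences indexed by $k\ge0$, where
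\begin{gather*}
q_k=0\quad(k<K),\qquad q_K=1-\e,\qquad q_{K+1+i}=2\e\eta(r_1+i)^{-N}\quad(i\ge0),\\
F_k=\|f\|_{L^1}\quad(k<K),\qquad F_k=2\int_{\{a\sigma>k-K\}}|f|\quad(k\ge K).
\end{gather*}
The total mass of $q$ is at most $1-\e/2$. So $u\le U*F$, where $U=\sum_{n\ge0}q^{*n}$ satisfies $\sum_kU_k\le2/\e$.

\textbf{Step 3: decay of $U$.} For $i>K$ we have $q_i\le2\eta(K+1)^Ni^{-N}$. If $n<k/K$, every decomposition of $k$ into $n$ parts has a part of size at least $k/n>K$. Therefore
\[
(q^{*n})_k\le2\eta(K+1)^Nn^{N+1}(1-\e/2)^{n-1}k^{-N}.
\]
For $n\ge k/K$, we use $(q^{*n})_k\le(1-\e/2)^n$. Summing over $n$, we get for $k\ge1$
\[
U_k\le\frac2\e\,e^{-\e k/(2K)}+C(K/\e)^{N+2}\eta\,k^{-N}.
\]
For $k\ge4K$, splitting the convolution at $k/2$ gives
\begin{equation}\label{eq:uk}
u_k\le CK\max_{i\ge k/2}U_i\int_G\big(1+\min\{a\sigma,k\}\big)|f|+\frac4\e\int_{\{a\sigma>k/4\}}|f| .
\end{equation}

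\textbf{Step 4: conclusion.} Take $k=\lfloor at\rfloor$, and use the $L^1$ contraction when $at<4K$. Under Hypothesis \ref{H}, we obtain for all $t\ge0$
\begin{equation}\label{eq:master}
\|S_tf\|_{L^1}\le C\Big(e^{-cat}+\frac{\ell a^{N/2}}{(1+at)^N}\Big)\int_G\big(1+a\min\{\sigma,t\}\big)|f|+C\int_{\{\sigma>t/8\}}|f| .
\end{equation}
We have $\sqrt a/(1+at)\le1/(1+\sqrt a\,t)$ and $\int_{\{\sigma>t/8\}}|f|\le C(1+t)^{-N}\|f\|_m$. This gives the first bound of Theorem \ref{thm:main}. Since $\ell a^{N/2}\le C$, \eqref{eq:master} also gives \eqref{eq:alpha}.

Without Hypothesis \ref{H}, the constants in \eqref{eq:uk} are polynomial in $K$, $1/\e$ and $\eta$. Hence $u_k\le e^{C/a}(1+k)^{-N}\|f\|_m$ for all $k$, and Theorem \ref{thm:worst}(i) follows. \qed

\subsection{Proof of Corollary \ref{cor:eq}}

For fixed coefficients Hypothesis \ref{H} holds with some $L$, so we may use \eqref{eq:master}. It shows that $S_tf\to0$ for every $f\in L^1(G)$ of mass zero, which gives uniqueness.

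Let $f$ be a probability density supported in $\{\sigma\le1\}$, and let $0<s\le1/a$. By Proposition \ref{p:long}, $\int_{\{\sigma>r\}}S_sf=O(r^{-N})$. So \eqref{eq:master} gives $\|S_t(S_sf-f)\|_{L^1}=O(t^{-N})$. Therefore $S_{k/a}f$ converges, and its limit $f_\infty$ is a probability density invariant under every $S_s$.

Letting $k\to\infty$ in \eqref{eq:tail} with $\phi=f_\infty$, we get $\int_{\{a\sigma>r\}}f_\infty\le C\eta r^{-d}$ for $r\ge r_0$. In particular $\int_Ga\sigma f_\infty\le C$. It remains to apply \eqref{eq:master} to the difference of an arbitrary probability density and $f_\infty$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

(i) Let $M_1$ and $M_2$ be the spatially uniform Maxwellians of mass $1$ and temperatures $1$ and $2$. By \eqref{eq:Nash} for $h^M$, the relative entropy of $M_1$ with respect to $S_tM_1$ is at most $C\bar at$. Pinsker's inequality gives $\|S_tM_1-M_1\|_{L^1}\le C\sqrt{\bar at}$. Dividing velocities by $\sqrt2$ turns $\theta$ into $\theta/2$, so the same bound holds for $M_2$.

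Let $f_i$ be $M_i$ conditioned on $\{\sigma\le\Lambda\}$, with $\Lambda$ so large that $\|f_i-M_i\|_{L^1}\le\frac18\|M_1-M_2\|_{L^1}$. Then $\|f_1-f_2\|_m\le C$, and $\|S_t(f_1-f_2)\|_{L^1}\ge c$ for $t\le c/\bar a$.

(ii) Take probability densities $f$ supported in $\{\sigma<1,|v|\le\sqrt a\}$ and $g$ supported in $\{1<\sigma<2\}$. Then $\|f-g\|_m\le C$. Let $B=\{t-1<\sigma(x,-v)<t\}$. At time $t$, this is the set of particles whose last collision occurred in $(0,1)$. So $S_tg$ vanishes on $B$. On the other hand, $\int_BS_tf$ is at least the probability that flight $1$ lasts more than $t$. By (F2) and \eqref{eq:dens}, this is at least $c\det(I-A^2)^{-1/2}t^{-N}$ for $t\ge a^{-1/2}$.

(iii) In a ball, $|w_\perp|^2$ and $|w_\parallel|^2$ take the same values at the two ends of a flight, so they define functions on $G$. Let $\psi$ be the one whose accommodation is $a$, and let $n\in\{2,d-1\}$ be the dimension of the corresponding block. A collision changes $\psi$ by $a(n-\psi)$ on average.

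Let $f_1$ and $f_2$ be $M$ conditioned on $\{\sigma\le1,\psi\le1\}$ and on $\{\sigma\le1,\psi\ge2\}$. As $M$ is stationary, $S_tf_i\le CM$, and hence $|\int_G\psi(S_tf_i-f_i)|\le Cat$. For $t\le c/a$, the Cauchy-Schwarz inequality gives
\[
\frac12\le\int_G\psi\,S_t(f_2-f_1)\le C\,\|S_t(f_2-f_1)\|_{L^1}^{1/2}.
\]
Since $\|f_2-f_1\|_m\le C$, this completes the proof. \qed

\section{Metastability in a non-isothermal vessel}\label{s:engine}

We prove Theorem \ref{thm:worst}(ii). Let $\vartheta_0=\theta_0$ and $\vartheta_1=1$. Choose $1<\kappa_0<\kappa_1<2$, as close to $2$ as we wish, such that the numbers $q_i=1-\kappa_i\in(-1,0)$ satisfy
\begin{equation}\label{eq:engine}
\theta_0|q_1|<|q_0|<|q_1| .
\end{equation}
Start from the ball of diameter $1$ and fix two orthogonal diameters. Perturb the ball near the two ends $p_0,p_1$ of each diameter, so that near $p_i$ the boundary is a piece of sphere of curvature $\kappa_i$, passing through $p_i$ and centered on that diameter. This can be done with a smooth perturbation of size $O(2-\kappa_0)$, so $\Omega$ is uniformly convex. Let $\theta$ be smooth, with values in $[\theta_0,1]$, and equal to $\vartheta_i$ near each $p_i$.

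We take $\rt=1$ and $\rp=a$, and show that each diameter traps fast particles. Below, $\e$ is small, $a$ is small in terms of $\e$, and the constants in Steps 1 and 2 depend on neither.

\medskip
\textbf{Step 1: one flight.} Consider an arrival near $p_i$, and let $j=1-i$. Let $y\in\RR^{d-1}$ be the position transversal to the diameter, $E=|v\cdot n_x|^2$, and $z=\sqrt E\,y$. After reflection the tangential velocity is $\sqrt{\vartheta_i}\,\xi$, in a frame within $O(|y|)$ of the transversal one. The squared normal velocity is
\[
E^+=\big|\sqrt{(1-a)E}\,e_1+\sqrt{a\vartheta_i}\,\chi\big|^2 .
\]
Here $\xi\in\RR^{d-1}$ and $\chi\in\RR^2$ are independent standard Gaussian vectors. Call the collision \emph{good} if
\[
|y|\le\e,\qquad E\ge\frac\e{4a},\qquad|\xi|+|\chi|\le\frac{\e^3}{\sqrt a}.
\]
In that case $|\xi|/\sqrt E\le2\e^{5/2}$, and the outgoing speed is $\sqrt E(1+O(\e))$. Put $\varrho=|y|+|\xi|/\sqrt E$.

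The inward normal has transversal part $-\kappa_iy$. So the outgoing direction has transversal part $-\kappa_iy+\sqrt{\vartheta_i/E}\,\xi+O(\e\varrho)$. The particle next hits the wall near $p_j$, at a transversal position $y'$ where the outward normal has transversal part $\kappa_jy'$. If $s$ is its tangential speed there, then
\[
y'=q_iy+\sqrt{\vartheta_i/E}\,\xi+O(\e\varrho),\qquad s=\sqrt E\,\big(|q_jy'-y|+O(\e\varrho)\big).
\]
In particular $|y'|\le|q_i|\e+O(\e^2)\le\e$. The new normal energy is $E'=E^++\vartheta_i|\xi|^2-s^2=E(1+O(\e))$. With $q=q_0q_1$ and $z'=\sqrt{E'}\,y'$, we obtain
\begin{equation}\label{eq:lin}
z'=q_iz+\sqrt{\vartheta_i}\,\xi+O\big(\e(|z|+|\xi|)\big),\qquad s=\big|(q-1)z+q_j\sqrt{\vartheta_i}\,\xi\big|+O\big(\e(|z|+|\xi|)\big).
\end{equation}

\textbf{Step 2: the particle gains energy.} For $\gamma\ge0$, set
\[
c_i=\frac{\big((1-q)^2+\gamma\big)(1+q_i^2)}{1-q^2},\qquad\alpha_i=\vartheta_i(c_j+q_j^2-1).
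\]
Then $c_jq_i^2-c_i+(1-q)^2=-\gamma$. For $\gamma=0$, a direct computation and \eqref{eq:engine} give
\[
\alpha_0+\alpha_1=\frac{2(q_1-q_0)(\vartheta_0q_1-\vartheta_1q_0)}{1+q}<0 .
\]
We can therefore fix $\gamma>0$ and $b_0,b_1\in\RR$ such that $(d-1)\alpha_i+b_j-b_i\le-\gamma$ for $i=0,1$. At an arrival near $p_i$, define
\[
\Psi=c_i|z|^2+b_i-E,
\]
and let $\Psi'$ be its value at the next arrival.

If the collision is good and $E\le\e/a$, then $E^+\ge E-\e-2\sqrt\e|\chi|$. By \eqref{eq:lin}, for $\e$ small and some constants $\beta_i$,
\[
\Psi'-\Psi\le Y:=-\frac\gamma2(1+|z|^2)+\beta_i\,z\cdot\xi+\alpha_i\big(|\xi|^2-(d-1)\big)+C\sqrt\e\,(|\xi|^2+|\chi|^2).
\]
For small $\lambda>0$, integration in $(\xi,\chi)$ gives
\[
\log\EE\,e^{\lambda Y}\le-\frac{\lambda\gamma}2(1+|z|^2)+C\lambda\sqrt\e+C\lambda^2(1+|z|^2).
\]
We fix $\lambda$ and $\e$ so small that this is nonpositive for every $z$.

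If the collision is good and $E>\e/a$, then $\Psi'\le-(1-C\e^2)E'+C\le-\e/(2a)$.

\medskip
\textbf{Step 3: the trap.} Let $f$ be a probability density supported on states with $\sigma\le1$, whose velocity makes an angle at most $\e$ with the diameter, and whose first arrival satisfies $|y|\le\e$ and $\e/a<E<2\e/a$. Let $\Psi_n$ be the value of $\Psi$ at the $n$-th arrival, and let $\mathcal T_n$ be the event that the first $n$ collisions are good. We have $\Psi_1\le-\e/(2a)$. By Step 2 and induction,
\[
\EE\big[e^{\lambda\Psi_{n+1}}\one_{\mathcal T_n}\big]\le(n+1)e^{-\lambda\e/(2a)} .
\]
On $\mathcal T_n$, collision $n+1$ can fail to be good in only two ways. Either the noise is too large, or $E<\e/(4a)$, which forces $\Psi_{n+1}\ge-\e/(4a)-C$. Hence
\[
\PP(\mathcal T_n\setminus\mathcal T_{n+1})\le Ce^{-c\e^6/a}+C(n+1)e^{-\lambda\e/(4a)} .
\]
So there is $c_3>0$ such that $\PP(\mathcal T_n)\ge\frac34$ for $n\le e^{c_3/a}$ and $a$ small.

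Along good collisions the speed stays at most $4/a$. Indeed, if the incoming speed is at most $4/a$, then $\sqrt{E^+}\le4/a-1$, and the squared outgoing speed is at most $(4/a-1)^2+1/a\le16/a^2$. Each flight thus lasts at least $a/8$. It follows that for $t\le e^{c_3/(2a)}$ and $a$ small, $S_tf$ gives mass at least $\frac34$ to the velocities within an angle $O(\e)$ of the diameter.

Let $g$ be constructed in the same way from the other diameter. For $\e$ small, the two sets of velocities are disjoint. Hence $\|S_t(f-g)\|_{L^1}\ge1$ for $t\le e^{c_3/(2a)}$, while $\|f-g\|_m\le2^{d+2}$. \qed

\begin{rmk}
The data $f$ and $g$ have speeds of order $a^{-1/2}$. So in this example the best constant in \eqref{eq:Bernou} is also at least $e^{c/a}$. Under Hypothesis \ref{H}, it is at most $Ca^{-(d+1-\e)}$ by \eqref{eq:alpha}.
\end{rmk}

\end{document}
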